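\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{\bf Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}
\def \A{\mathbb{A}}
\def \G{\mathbb{G}_m}
\def \Q{\mathbb{Q}}
\def \R{\mathbb{R}}
\def \C{\mathbb{C}}
\def \P{\mathbb{P}}
\def \k{\Bbbk}
\def \td{\tilde{\partial}}

\title{Motives of singular spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rational motive, and hence all rational higher Chow groups, of any Borel-stable subvariety of a spherical variety in characteristic zero. It is a sum of shifted Kummer motives, computed from the tame symbols of the units on the Borel orbits. For normal embeddings of symmetric spaces, of reductive groups and of horospherical spaces, we show that it is a direct sum of shifted Tate motives. In the complete case this identifies Chow cohomology with the ring of Hodge classes.
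\end{abstract}

\maketitle

\section{Introduction and motivation}

Let $G$ be a connected reductive group in characteristic zero, with Borel subgroup $B$ and maximal torus $T\subset B$. A {\em spherical} variety is a $G$-variety in which some $B$-orbit is dense. Such a variety is a finite union of $B$-orbits, each of them a product of a torus and an affine space. Toric varieties, flag varieties, group embeddings and symmetric varieties are the standard examples. The guiding problem in their intersection theory is to compute their invariants from the orbits, with no assumption on the singularities.

\smallskip

For Chow groups this was done by Fulton, MacPherson, Sottile and Sturmfels \cite{FMSS}. The generators are the $B$-orbit closures, and the relations are the divisors of the $B$-eigenfunctions on them. In the complete case, the operational Chow groups are the dual groups. Equivariant versions are due to Brion \cite{Br} and Gonzales \cite{G}; the latter describes the equivariant operational Chow ring of a singular complete spherical variety by restriction to the fixed points.

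These invariants see only a small part of a singular variety. By a theorem of Totaro \cite{To}, the rational Chow groups are the lowest weight part of the even Borel--Moore homology. The other graded pieces of the weight filtration can be recovered from equivariant homology by the method of Franz and Weber \cite{FW}. What remains is to understand how the pieces are glued together. The motive of a spherical variety is mixed Tate (see \cite{To}, \cite{Vo}, \cite{SVW}), so the gluing is by extensions of $\Q(j)$ by $\Q(j+d)$, that is, by classes in $K_{2d-1}$ of the ground field. Their periods are logarithms for $d=1$, and numbers such as dilogarithms or $\zeta(3)$ for $d\geq 2$. These extensions govern the higher Chow groups and the mixed Hodge structure. They also decide whether a Chow cohomology class comes from a Hodge class.

For toric varieties, Totaro \cite{To} showed that the weight filtration splits. His proof uses the endomorphisms that extend the power maps of the torus, and spherical varieties have no such endomorphisms in general. Nor is a stratification by tori and affine spaces enough, since dilogarithms already occur for configurations of lines in the plane. For splitting results in the different setting of cluster varieties, see \cite{Hl}.

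\medskip

In this article we solve the extension problem. Let $Y$ be a locally closed $B$-stable subset of a spherical variety. We continue the presentation of \cite{FMSS} to a finite complex, by taking exterior powers of the groups of eigenfunctions. Its homology groups $H_{n,j}(Y)$ carry an operator $\kappa$, which records the constants appearing in the tame symbols. Our main result (Theorem \ref{main.thm}) asserts that
$$
M^c(Y)\simeq \bigoplus_n \mathcal{K}\bigl(H_{n,*}(Y),\kappa\bigr)[n],
$$
where $\mathcal K$ denotes the associated Kummer motive. So the groups $K_{2d-1}$ with $d\geq 2$ play no part in the gluing, and the whole motive is determined by the incidences of orbits in codimension one. This yields a formula for all rational higher Chow groups (Corollary \ref{higher.cor}).

Next, we prove that $\kappa=0$ in every normal embedding of a symmetric space, of a reductive group, or of a horospherical space (Theorem \ref{split.thm}). Thus Totaro's splitting holds for these varieties and all their $B$-stable subvarieties. In the complete case, their rational Chow cohomology is the ring of Hodge classes (Corollary \ref{hodge.cor}). The operator $\kappa$ can be non-zero without normality. We have not been able to decide whether it vanishes for all normal spherical varieties.

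\smallskip

The paper is organized as follows. Section 2 collects the background. In Section 3 we prove the geometric fact on which everything rests: along an orbit of codimension $r$, the eigenfunctions have rank at most $2r-1$ modulo those that are invertible there (Theorem \ref{bound.thm}). The proof is an induction on the weak order of Richardson--Springer \cite{RS} and Knop \cite{Kn2}. In Section 4 we compute periods, using a one-parameter version of Goncharov's regulator currents \cite{Gon}. An orbit of codimension $r$ could contribute one of Goncharov's Chow $r$-logarithms, but this would take $2r$ independent functions, one more than the bound allows. Borel's theorem on regulators then carries the result from Hodge structures to motives. Section 5 proves the splitting theorem.

\section{Definitions and basic properties}

\subsection{Conventions and notation}
We work over $\k=\overline{\Q}$. For normal spherical varieties this is no restriction, since they are classified by combinatorial data in characteristic zero (\cite{Kn1}, \cite{Lo}). Schemes are reduced, separated and of finite type, and varieties are irreducible. Chow groups, $K$-groups and motives have rational coefficients. Motives are covariant, and $M^c(Y)$ is the motive with compact support, so that the higher Chow groups are
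$$
A_j(Y,m)=\Hom(\Q(j)[2j+m],M^c(Y)).
$$
We write $\Delta$ for the character group of $T$, and $U$ for the unipotent radical of $B$. We set $\Gamma=\k^\times\otimes\Q$.

\begin{dfn}
A $B$-scheme is {\em of spherical type} if it is a locally closed $B$-stable subscheme of a complete $G$-scheme with finitely many $B$-orbits.
\end{dfn}

Normal spherical varieties have equivariant completions \cite{Su}. Hence all their locally closed $B$-stable subschemes are of spherical type.

\subsection{Mixed Tate motives}\label{mt.sec}
We recall some facts from \cite{Le} and \cite[Sections 1 and 2]{DG}. Let $F$ be a number field. The group $\Hom(\Q(0),\Q(d)[i])$ over $F$ is $\Q$ if $d=i=0$, is $K_{2d-1}(F)$ if $d\geq 1$ and $i=1$, and vanishes otherwise. The triangulated category generated by the $\Q(j)$ has a $t$-structure with heart $\mathrm{MT}(F)$, and every object is the sum of its shifted homology objects. The functor
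$$
\omega=\bigoplus_j\omega_j,\qquad \omega_j(\mathcal H)=\Hom(\Q(j),\Gr^W_{-2j}\mathcal H),
$$
identifies $\mathrm{MT}(F)$ with the finite dimensional graded modules over a graded pro-Lie algebra $\mathfrak u$. This algebra is free, and its space of generators in degree $d\geq 1$ is dual to $K_{2d-1}(F)$. The action of $\mathfrak u_1$ is given by the maps
$$
e:\omega_j(\mathcal H)\to\omega_{j+1}(\mathcal H)\otimes F^\times
$$
that classify the extensions between consecutive weights.

\begin{dfn}
Let $V$ be a finite dimensional graded $\Q$-vector space, and let $\kappa:V_*\to V_{*+1}\otimes F^\times$ be a linear map whose components, in a basis of $F^\times\otimes\Q$, commute. The {\em Kummer motive} $\mathcal K(V,\kappa)$ is the module $V$ on which $\mathfrak u_1$ acts by $\kappa$, and $\mathfrak u_d$ acts by zero for $d\geq 2$.
\end{dfn}

Kummer motives lie in the Tannakian category generated by the $1$-motives $[\mathbb Z\to\G]$. If $\kappa=0$, then $\mathcal K(V,\kappa)=\bigoplus_j V_j\otimes\Q(j)$.

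\smallskip

Every embedding $\sigma:F\to\C$ gives a Hodge realization \cite{Hu}, which takes the homology objects of $M^c(Y)$ to the Borel--Moore homology of $Y_\sigma(\C)$. We use Borel's theorem in the following form (\cite{Bo}, \cite{Bu}, \cite{Hu}): {\em for $d\geq 2$, an extension of $\Q(0)$ by $\Q(d)$ splits if all its real Hodge realizations split.}

Let $H$ be a real mixed Hodge structure of Hodge--Tate type, and put $I_j=F^{-j}\cap W_{-2j}\subset H_\C$. Both $I_j$ and its conjugate map isomorphically onto $\Gr^W_{-2j}H_\C$. So there is a unique automorphism $g$ of $H_\C$ which is the identity on $\Gr^W$ and satisfies $g(I_j)=\overline{I_j}$ for all $j$. The structure splits if and only if $g=1$. We call $H$ {\em logarithmic} if $(\log g)(I_j)\subset I_{j+1}$ for all $j$. Since $g$ is functorial and compatible with tensor products, this property passes to sums, tensor products, duals and subquotients.

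\begin{lem}\label{criterion.lem}
Let $\mathcal H\in \mathrm{MT}(F)$. Suppose that all its real Hodge realizations are logarithmic, and that the components of $e$ commute. Then $\mathcal H\simeq\mathcal K(\omega(\mathcal H),e)$.
\end{lem}

\begin{proof}
Let $\mathfrak g$ be the image of $\mathfrak u$ in $\mathrm{End}(\omega(\mathcal H))$. The Tannakian category generated by $\mathcal H$ and $\Q(1)$ is that of graded $\mathfrak g$-modules, and all its objects have logarithmic realizations. A non-zero linear form on $(\mathfrak g/[\mathfrak g,\mathfrak g])_d$ defines a non-split extension of $\Q(0)$ by $\Q(d)$ in this category. For $d\geq 2$ a logarithmic extension of $\R(0)$ by $\R(d)$ splits, so no such form exists, by Borel's theorem. Hence $\mathfrak g$ is generated by $\mathfrak g_1$. As $[\mathfrak g_1,\mathfrak g_1]=0$, we get $\mathfrak g=\mathfrak g_1$.
\end{proof}

\subsection{Borel orbits and their units}\label{units.sec}
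A $B$-orbit $O$ is isomorphic to $\G^r\times\A^s$, where $s$ is the dimension of the $U$-orbits in $O$ (see e.g. \cite[proof of Theorem 2.5]{G}). By Rosenlicht's theorem, the units on a homogeneous space of a connected linear group are exactly its non-zero eigenfunctions. Put $E_O=\k[O]^\times\otimes\Q$. Taking weights gives an exact sequence
\begin{equation}\label{units.eq}
0\to\Gamma\to E_O\to\Delta_O\to 0,
\end{equation}
where $\Delta_O\subset\Delta\otimes\Q$ has dimension $r$. A finite equivariant map of orbits induces an isomorphism on the spaces $E$, and we use it to identify them.

Suppose that $O$ lies in a $B$-scheme with finitely many orbits. We denote by $Z_O$ the normalization of $\overline O$; it has finitely many $B$-orbits too. For an orbit $D\subset Z_O$, let $E_{O,D}\subset E_O$ be spanned by the units that are regular and invertible along $D$. If $O'\subset\overline O$ is the image of $D$, restriction defines a map $E_{O,D}\to E_D=E_{O'}$ that preserves weights.

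\smallskip

Now let $O$ lie in a spherical variety. For a simple root $\alpha$, let $P_\alpha\supset B$ be the minimal parabolic subgroup, and let $G_\alpha$ be generated by the root subgroups $U_{\pm\alpha}$. Fix a representative $\dot s_\alpha\in G_\alpha$ of the simple reflection. For $x\in O$, the $B$-orbits in $P_\alpha O$ correspond to the orbits of the stabilizer $(P_\alpha)_x$ on $P_\alpha/B\simeq\P^1$. So there is a dense orbit $O_1$, and there are at most two others, of codimension one (\cite{RS}, \cite{Kn2}). If $O_1\neq O$, we say that $\alpha$ {\em raises} $O$ to $O_1$. Otherwise $\overline O$ is $P_\alpha$-stable.

Assume that $\alpha$ raises $O$ to $O_1$. Then $P_\alpha\times^BO\to P_\alpha O$ is finite. The map $(u,x)\mapsto[u\dot s_\alpha,x]$ identifies $U_\alpha\times O$ with a $B$-stable open subset of $P_\alpha\times^BO$. A unit $f$ on $O$ gives the unit $\tilde f(u,x)=f(x)$ on this subset, whose dense orbit is finite over $O_1$. We obtain an injective linear map
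$$
E_O\to E_{O_1},\qquad f\mapsto f^\alpha,
$$
which is the identity on $\Gamma$. It is characterized by the fact that $f^\alpha$ pulls back to $\tilde f$.

\section{The orbit complex}

\subsection{A bound on the number of units}

\begin{thm}\label{bound.thm}
Let $X$ be a $G$-scheme with finitely many $B$-orbits. Let $O\subset X$ be a $B$-orbit, and let $D\subset Z_O$ be an orbit of codimension $r\geq 1$. Then
$$
\ell(O,D):=\dim E_O/E_{O,D}\leq 2r-1.
$$
\end{thm}

\begin{proof}
First we reduce to the normal case. Choose an orbit $\tilde O$ over $O$ in the normalization of $X$. The map $Z_{\tilde O}\to Z_O$ is finite and surjective; let $\tilde D$ be an orbit over $D$. By going-down, every prime divisor containing $D$ is the image of one containing $\tilde D$. Hence $E_{O,D}=E_{\tilde O,\tilde D}$, and we may assume that $X$ is a normal spherical variety.

Let $O'\subset X$ be the image of $D$. We argue by descending induction on $\dim O'$. The assertion is clear for $r=1$, so let $r\geq 2$. There are three cases.

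\smallskip

(a) {\em No simple root raises $O'$.} Then $O'$ is open in a $G$-orbit. By \cite[Theorem 1.3]{Kn1}, a power of any unit on $O'$ extends to a rational $B$-eigenfunction on $X$, invertible along $O'$. This function is then invertible along $O$ too. So the weights of $E_{O,D}$ fill up $\Delta_{O'}$, and
$$
\ell(O,D)=\dim\Delta_O-\dim\Delta_{O'}.
$$
The dimension of $U$-orbits does not increase under specialization, that is, $\dim O'-\dim\Delta_{O'}\leq\dim O-\dim\Delta_O$. Therefore $\ell(O,D)\leq r$.

\smallskip

(b) {\em Some $\alpha$ raises $O'$ but not $O$.} Then $P_\alpha$ acts on $Z_O$, and the dense $B$-orbit $D_1$ of $P_\alpha D$ has codimension $r-1$. A unit on $O$ with no zero or pole along the (at most two) divisors of $P_\alpha O\setminus O$ is a $P_\alpha$-eigenfunction. If it is invertible along $D_1$, then it is invertible along $P_\alpha D_1\supset D$. By induction,
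$$
\ell(O,D)\leq\ell(O,D_1)+2\leq 2r-1.
$$

(c) {\em Some $\alpha$ raises both $O'$ and $O$.} Let $O_1$ be the dense orbit of $P_\alpha O$. The variety $P_\alpha\times^BZ_O$ is normal, so it maps to $Z_{O_1}$. The image of $P_\alpha\times^BD$ is a $P_\alpha$-orbit lying over $P_\alpha O'$. Hence its dense $B$-orbit $D_1$ has codimension $r$. If $f^\alpha\in E_{O_1,D_1}$, then $\tilde f$ is invertible at the generic point of $U_\alpha\times D$ in $U_\alpha\times Z_O$, and so $f\in E_{O,D}$. By induction, $\ell(O,D)\leq\ell(O_1,D_1)\leq 2r-1$.
\end{proof}

\begin{rem}
Equality holds with $r=2$ in $SL_2^3/SL_2$. Modulo $U$, a point of this space is a triple of non-zero vectors in the plane, up to $SL_2$. The units on the open orbit are generated by the three determinants. All three vanish on the orbit of proportional triples, which has codimension two.
\end{rem}

\subsection{Tame symbols}\label{complex.sec}
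A discrete valuation $v$ on a field defines a residue map $\partial_v$ on the exterior powers of its multiplicative group. It is determined by
$$
\partial_v(f\wedge u_2\wedge\dots\wedge u_a)=v(f)\,\bar u_2\wedge\dots\wedge\bar u_a\qquad\text{for } v(u_2)=\dots=v(u_a)=0,
$$
and it lifts the tame symbol of Milnor $K$-theory.

Let $Y$ be a $B$-scheme with finitely many orbits. We call $Y$ {\em admissible} if $\ell(O,D)\leq 2r-1$ for all $O$, $D$ and $r$ as above. By Theorem \ref{bound.thm}, schemes of spherical type are admissible. Define an operator on $\bigoplus_{O\subset Y}\Lambda^*E_O$ by
$$
\td\xi=\sum_D\,[\k(D):\k(O')]\;\partial_D\xi\qquad(\xi\in\Lambda^aE_O).
$$
Here $D$ runs over the orbits of codimension one in $Z_O$, the orbit $O'$ is the image of $D$, and $\partial_D\xi\in\Lambda^{a-1}E_{O'}$. This operator lifts the differential of the Gersten complex of Milnor $K$-theory \cite{Ro}. Like that differential, it commutes with finite equivariant pushforward.

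\begin{lem}\label{square.lem}
If $Y$ is admissible, then $\td^2=0$.
\end{lem}

\begin{proof}
For $\xi\in\Lambda^*E_O$ we may compute on $Z_O$. Consider the component of $\td^2$ at an orbit $D\subset Z_O$ of codimension two. It is linear for right multiplication by $\Lambda^*E_{O,D}$. Since $\ell(O,D)\leq 3$, it suffices to check its vanishing on $\Lambda^2E_O$ and $\Lambda^3E_O$. There it takes values in $\Q$ and in $E_D$. These embed in the Milnor $K$-groups of $\k(D)$, where the Gersten differential has square zero.
\end{proof}

Choose a base point $x_O$ in each orbit. A unit $f$ on $O$ is {\em normalized} if $f(x_O)$ is a root of unity; we use the same word for the elements of $E_O$ spanned by such units. They split \eqref{units.eq}, so $\Lambda^*E_O=\Lambda^*\Delta_O\otimes\Lambda^*\Gamma$. Set
$$
C_{n,j}(Y)=\bigoplus_{\dim O=n-j}\Lambda^{n-2j}\Delta_O.
$$
Sorting the terms of $\td$ by their degree in $\Gamma$, we write $\td=\partial+\kappa+\kappa_2+\cdots$, where
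$$
\partial:C_{n,j}(Y)\to C_{n-1,j}(Y),\qquad \kappa:C_{n,j}(Y)\to C_{n,j+1}(Y)\otimes\Gamma .
$$
Thus $\partial$ depends only on the weights, valuations and degrees, while $\kappa$ measures the failure of normalized units to restrict to normalized units. For $Y$ admissible, Lemma \ref{square.lem} gives
$$
\partial^2=0,\qquad\partial\kappa+\kappa\partial=0,\qquad\kappa\wedge\kappa=-(\partial\kappa_2+\kappa_2\partial).
$$

\begin{dfn}
The {\em orbit complex} of $Y$ is $(C_{*,*}(Y),\partial)$. We denote its homology by $H_{n,j}(Y)$.
\end{dfn}

By the identities above, $\kappa$ induces a map $H_{n,j}(Y)\to H_{n,j+1}(Y)\otimes\Gamma$ with commuting components. So the Kummer motive $\mathcal K(H_{n,*}(Y),\kappa)$ is defined. Observe that $H_{2j,j}(Y)$ is the presentation of $A_j(Y)$ given in \cite{FMSS}.

\section{The motive of a spherical variety}

Let $Y$ be admissible. We fix a number field $F$ over which all the data of Section \ref{complex.sec} are defined, including the isomorphisms $O\simeq\G^r\times\A^s$. For an orbit of dimension $p$, the normalized units give an isomorphism
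\begin{equation}\label{orbit.eq}
M^c(O)\simeq\bigoplus_j\Lambda^{p-j}\Delta_O\otimes\Q(j)[p+j].
\end{equation}
Let $Y_p$ be the union of the orbits of dimension at most $p$. The localization triangles of this filtration show that $M^c(Y)$ is mixed Tate. Hence $M^c(Y)\simeq\bigoplus_n\mathcal H_n[n]$, with $\mathcal H_n\in\mathrm{MT}(F)$.

\subsection{Consecutive weights}

\begin{prop}\label{first.prop}
We have $\omega_j(\mathcal H_n)=H_{n,j}(Y)$. Under this identification, $e=\kappa$, up to signs that depend only on $n$ and $j$.
\end{prop}

\begin{proof}
Fix $j$. The weight truncations are exact functors on the triangulated category of mixed Tate motives \cite{Le}. So there is a functorial triangle
\begin{equation}\label{triangle.eq}
\Gr^W_{-2j-2}M\to M'\to\Gr^W_{-2j}M\to,
\end{equation}
where $M'$ retains the twists $j$ and $j+1$ of $M$. Apply $\Hom(\Q(j)[n],-)$. For $M=M^c(Y)$, the connecting homomorphism is the map $e:\omega_j(\mathcal H_n)\to\omega_{j+1}(\mathcal H_n)\otimes F^\times$.

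Now take $M=M^c(O)$, with $\dim O=p$. By \eqref{orbit.eq}, all three groups vanish unless $n=p+j$. In that degree they form an exact sequence
$$
0\to\Lambda^{p-j-1}\Delta_O\otimes F^\times\to h(O)\to\Lambda^{p-j}\Delta_O\to 0.
$$
Cup products of units identify $h(O)$ with the quotient of $\Lambda^{p-j}(F[O]^\times\otimes\Q)$ by the multiples of $\Lambda^2F^\times$.

Since each orbit contributes in a single degree, the groups for $Y$ are the homology groups of three complexes, obtained by summing these sequences over the orbits. Their differentials are the boundary maps of the localization sequences. On a cup product of units the boundary map is the tame symbol. Indeed, this can be checked at the generic point of each orbit $O'$, because $H^a(O',\Q(a))$ embeds in $K^M_a(F(O'))$. So the middle complex has differential $\partial+\kappa$, and the outer ones have differential $\partial$. The connecting homomorphism of this short exact sequence of complexes is $\kappa$.
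\end{proof}

\subsection{Periods}
In this subsection we fix an embedding $\sigma:\k\to\C$ and regard all schemes as complex analytic spaces.

A {\em smooth form} on a complete scheme $Z$ is one that locally extends to a smooth form on an ambient manifold; two forms are identified if they have the same pullback to every smooth variety over $Z$. Let $\epsilon:Z_\bullet\to Z$ be the semi-simplicial scheme of a cubical hyperresolution \cite{GNPP}. The total complex of smooth forms on $Z_\bullet$ computes $H^*(Z,\C)$ with its Hodge filtration. So a closed form on $Z$ has a cohomology class. Every class arises in this way (cf. \cite{BH}), because the quasi-isomorphism $\C\to R\epsilon_*\C$ factors through the complex of fine sheaves of smooth forms on $Z$.

\begin{lem}\label{filtration.lem}
Let $Z$ be complete, and let $\gamma=(\gamma_z)\in\bigoplus_{\dim z=p}K^M_{p-j}(\C(z))$ be a cycle of the Gersten complex. Then the linear form
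$$
\eta\mapsto\sum_z\int_{\bar z}d\log\gamma_z\wedge\eta
$$
on closed smooth $(p+j)$-forms is given by a class in $F^{-j}H_{p+j}(Z,\C)$.
\end{lem}

\begin{proof}
For fixed $j$, write $R(Z)$ for the Gersten complex with terms $\bigoplus_{\dim z=q}K^M_{q-j}(\C(z))$. It is covariant for proper maps. For $Z'\subset Z$ closed, the sequence $0\to R(Z')\to R(Z)\to R(Z\setminus Z')\to0$ is exact. Hence $R$ turns abstract blow-up squares into exact sequences, and $\mathrm{Tot}\,R(Z_\bullet)\to R(Z)$ is a quasi-isomorphism.

On smooth complete varieties, $d\log$ maps $R$ to the complex of currents. Up to powers of $2\pi i$, it commutes with differentials, by the residue formula. It also commutes with pushforward: for generically finite maps this is the identity $d\log\circ\mathrm{Norm}=\mathrm{Tr}\circ d\log$, and otherwise the pushforward of the current vanishes for reasons of type. In particular, working on resolutions of the supports, we see that boundaries define the zero linear form.

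We may therefore assume that $\gamma$ lifts to a cycle of $\mathrm{Tot}\,R(Z_\bullet)$. Applying $d\log$ gives a cycle in the total complex of currents on $Z_\bullet$, whose value on $\epsilon^*\eta$ is the given integral. Its components have bidimension $(j,*)$, so it annihilates $F^{j+1}H^{p+j}(Z,\C)$.
\end{proof}

Let $t$ be the coordinate on $\R$. For an invertible function $f$ on a smooth variety $V$, consider the closed $1$-form
$$
\Omega(f)=i\,d\arg f+d\bigl(t\log|f|\bigr)
$$
on $V\times\R$. Extend this by $\Omega(f_1\wedge\dots\wedge f_a)=\Omega(f_1)\wedge\dots\wedge\Omega(f_a)$ and by linearity. We write $\Omega_t$ for the restriction to $V\times\{t\}$. Thus
\begin{equation}\label{type.eq}
\Omega_t(f)=\tfrac{t+1}{2}\,d\log f+\tfrac{t-1}{2}\,d\log\bar f .
\end{equation}
Note that $\Omega(c)=\log|c|\,dt$ for a constant $c$. For an integrable form $\beta$, we denote by $[\beta]$ the current $\eta\mapsto\int\beta\wedge\eta$.

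\begin{lem}\label{local.lem}
Let $V$ be a smooth complete variety with a simple normal crossings divisor $\bigcup_\mu S_\mu$. Let $\xi=f_1\wedge\dots\wedge f_a$, where the $f_l$ are units on the complement. Then $\Omega(\xi)$ is locally integrable on $V\times\R$, and the following hold.
\begin{enumerate}[(i)]
\item $d[\Omega(\xi)]=2\pi i\sum_\mu[\Omega(\partial_{S_\mu}\xi)]$.
\item If $a=2\dim V>0$, then $\int_V\Omega_t(\xi)=0$ for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Integrability and (i) are local, and are multilinear and alternating in the $f_l$. So we may assume that $f_1,\dots,f_m$ are distinct coordinates, and that the other $f_l$ are invertible. In one variable, $\Omega(z)$ is locally integrable, its second summand is the derivative of the distribution $t\log|z|$, and $d[i\,d\arg z]=2\pi i\,\delta_0$. The form $\Omega(\xi)$ is a product of such forms in separate variables, polynomial in $t$, and of a closed smooth form. Now the Leibniz rule gives (i).

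For (ii), let $\dim V=b$. Only terms of type $(b,b)$ contribute to $\Omega_t(\xi)$, so \eqref{type.eq} yields
$$
\Omega_t(\xi)=(t^2-1)^b\;d\log|f_1|\wedge\dots\wedge d\log|f_a|.
$$
The last form has the alternating primitive
$$
\frac1a\sum_l(-1)^{l-1}\log|f_l|\;d\log|f_1|\wedge\dots\wedge\widehat{d\log|f_l|}\wedge\dots\wedge d\log|f_a| .
$$
By the same local reduction, this is a primitive in the sense of currents, since $d[\log|z|]=[d\log|z|]$ and $d[d\log|z|]=0$. Hence the integral vanishes.
\end{proof}

The next proposition is the place where Theorem \ref{bound.thm} is used in full. It says that orbits of codimension at least two carry no residues.

\begin{prop}\label{residue.prop}
Let $Y$ be complete and admissible, and let $\xi\in\Lambda^aE_O$. Then
$$
d[\Omega(\xi)]=2\pi i\,[\Omega(\td\xi)]
$$
as linear forms on compactly supported smooth forms on $Y\times\R$.
\end{prop}

\begin{proof}
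Take a $B$-equivariant resolution $V\to Z_O$ in which the complement of $O$ is a simple normal crossings divisor. Apply Lemma \ref{local.lem} (i) on $V$, and push forward to $Y\times\R$. Each boundary component $S$ maps onto the closure of an orbit $D\subset Z_O$, of some codimension $r$. The components with $r=1$ are birational to their images, and together they give $[\Omega(\td\xi)]$.

Let $r\geq 2$. We must show that $[\Omega(\partial_S\xi)]$ pushes forward to zero. If the valuation $v_S$ vanishes on $E_O$, then $\partial_S\xi=0$. Otherwise its kernel is a hyperplane containing $E_{O,D}$, and so
$$
\dim\,(\ker v_S)/E_{O,D}\leq 2r-2 .
$$
Therefore $\Omega(\partial_S\xi)$ is a linear combination of forms $\Omega(g_1\wedge\dots\wedge g_m)\wedge\beta$, where $m\leq 2r-2$, the $g_l$ are rational functions on $S$, and $\beta$ is pulled back from $D\times\R$. A general fiber $\Phi$ of $S\to\overline D$ is smooth and complete, of real dimension $2r-2>0$, and meets the other boundary components transversally. If $m<2r-2$, integration along the fibers gives zero for reasons of degree. If $m=2r-2$, it gives $\beta\cdot\int_\Phi\Omega_t(g_1\wedge\dots\wedge g_m)$, which is zero by Lemma \ref{local.lem} (ii). Fubini's theorem concludes the proof.
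\end{proof}

\begin{thm}\label{period.thm}
If $Y$ is of spherical type, then the real mixed Hodge structure $H_n^{BM}(Y,\R)$ is logarithmic for all $n$.
\end{thm}

\begin{proof}
Let $\overline Y$ be the closure of $Y$ in a complete $G$-scheme with finitely many $B$-orbits. Glue two copies of $\overline Y$ along $\overline Y\setminus Y$. The result is a complete $B$-scheme with the same orbit closures as $\overline Y$, so it is admissible. The folding map shows that $H^{BM}_n(Y)$ is a direct summand of its homology. So it suffices to prove the assertion for a complete admissible scheme, which we again call $Y$.

For a cycle $\xi\in C_{n,j}(Y)$ and a closed $n$-form $\eta$ on $Y$, put
$$
\Pi_t(\xi)(\eta)=\sum_O\int_O\Omega_t(\xi_O)\wedge\eta .
$$
Let $\kappa_\sigma:C_{n,j}\otimes\R\to C_{n,j+1}\otimes\R$ be the composite of $\kappa$ with $\log|\cdot|:\Gamma\to\R$. It takes cycles to cycles. Since $dt\wedge dt=0$, Proposition \ref{residue.prop} reads
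$$
d[\Omega(\xi)]=2\pi i\,[\Omega(\partial\xi)]+2\pi i\,[\Omega(\kappa_\sigma\xi)\wedge dt]
$$
for any chain $\xi$. Let $\phi(t)$ be a test function. Evaluating on the forms $\phi\,dt\wedge\eta$ shows that $\Pi_t$ vanishes on boundaries. Evaluating on the forms $\phi\,\eta$ shows that
$$
\tfrac{d}{dt}\Pi_t(\xi)=\Pi_t(N\xi)
$$
for cycles $\xi$, where $N=\pm2\pi i\,\kappa_\sigma$ and the sign depends only on $n$. Hence
\begin{equation}\label{flow.eq}
\Pi_t=\Pi_1\circ\exp\bigl((t-1)N\bigr)\quad\text{on }H_{n,*}(Y)\otimes\C .
\end{equation}

Next we identify $\Pi_1$. The filtration by the $Y_p$ gives a spectral sequence of mixed Hodge structures converging to $H_*(Y)$. By \eqref{orbit.eq}, its first page has $C_{n,n-p}(Y)\otimes\Q(n-p)$ in filtration $p$ and total degree $n$, with differential $\partial$. The later differentials vanish for reasons of weight. Thus the image of $H_n(Y_{n-j})$ is $W_{-2j}H_n(Y)$, and $\Gr^W_{-2j}H_n(Y)=H_{n,j}(Y)\otimes\Q(j)$.

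A cycle $\xi\in C_{n,j}(Y)$ need not be a Gersten cycle, because of the constants in $\td\xi$. But $d\log$ annihilates constants, so $\xi$ is a cycle in the quotient of the Gersten complex by the multiples of $\C^\times$. Lemma \ref{filtration.lem} holds for this quotient, with the same proof: it is again a sum over points, it is covariant for proper maps, and $d\log$ factors through it. Apply it to $Y_{n-j}$, noting that $\Omega_1=d\log$. We find that $\Pi_1(\xi)$ is a homology class and lies in $I_j=F^{-j}\cap W_{-2j}$. Pairing with compactly supported forms on the orbits of dimension $n-j$ shows that its image in $\Gr^W_{-2j}$ is the class of $\xi$, up to a sign and a power of $2\pi i$. So $\Pi_1$ maps $H_{n,j}(Y)\otimes\C$ isomorphically onto $I_j$.

Finally, \eqref{type.eq} gives $\overline{\Omega_1(f)}=-\Omega_{-1}(f)$. Hence $\overline{I_j}$ is the image of $H_{n,j}(Y)\otimes\C$ under $\Pi_{-1}$. By \eqref{flow.eq}, the automorphism of Section \ref{mt.sec} is $g=\Pi_1\exp(-2N)\Pi_1^{-1}$. As $N$ raises $j$ by one, the theorem follows.
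\end{proof}

\subsection{The motive and the higher Chow groups}

\begin{thm}\label{main.thm}
Let $Y$ be a $B$-scheme of spherical type. Then
$$
M^c(Y)\simeq\bigoplus_n\mathcal K\bigl(H_{n,*}(Y),\kappa\bigr)[n].
$$
\end{thm}

\begin{proof}
By Proposition \ref{first.prop}, we can identify $\omega(\mathcal H_n)$ with $H_{n,*}(Y)$ so that $e=\kappa$; the signs are absorbed by rescaling the graded pieces. The components of $\kappa$ commute, by Lemma \ref{square.lem}. Theorem \ref{period.thm} applies to every embedding $\sigma$. Now use Lemma \ref{criterion.lem}.
\end{proof}

\begin{cor}\label{higher.cor}
Let $Y$ be of spherical type, and write $\kappa_{n,j}:H_{n,j}(Y)\to H_{n,j+1}(Y)\otimes\Gamma$. Then, with $n=2j+m$,
$$
A_j(Y,m)\simeq\ker\kappa_{n,j}\;\oplus\;\coker\kappa_{n+1,j}\;\oplus\;\bigoplus_{d\geq2}H_{n+1,j+d}(Y)\otimes K_{2d-1}(\k).
$$
\end{cor}

\begin{proof}
Over $F$, the group $A_j(Y,m)$ is the sum of $\Hom(\Q(j),\mathcal H_n)$ and $\Ext^1(\Q(j),\mathcal H_{n+1})$. Since $\mathfrak u$ is free, the groups $\Hom$ and $\Ext^1$ from $\Q(j)$ to a module $V$ are the kernel and cokernel of the map $V_j\to\bigoplus_{d\geq1}V_{j+d}\otimes K_{2d-1}(F)$ given by the generators. For a Kummer motive, its only non-zero component is $\kappa$. Pass to the limit over $F$.
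\end{proof}

\section{Symmetric varieties and group embeddings}

\subsection{Coherent base points}
We first reduce the vanishing of $\kappa$ to conditions on the weak order.

\begin{dfn}
A choice of base points in the $B$-orbits of a spherical homogeneous space is {\em coherent} if the following hold whenever $\alpha$ raises $O$ to $O_1$.
\begin{enumerate}[(i)]
\item If $f\in E_O$ is normalized, then so is $f^\alpha$.
\item If $f\in E_{O_1}$ is normalized and invertible along $O$, then $f|_O$ is normalized.
\end{enumerate}
\end{dfn}

Since $f\mapsto f^\alpha$ is the identity on constants, (i) implies its own converse. In particular, the normalized units on the open orbit determine those on all other orbits.

\begin{prop}\label{coherent.prop}
Let $X$ be a normal spherical variety, with open $B$-orbit $O_0$. Choose base points that are coherent on each $G$-orbit. Assume that whenever a normalized unit on $O_0$ is invertible along the open $B$-orbit of a $G$-orbit, its restriction is normalized. Then $\td=\partial$ on normalized units. In particular, $\kappa=0$ for every locally closed $B$-stable subscheme of $X$.
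\end{prop}

\begin{proof}
We start with an observation. Let $h\in E_{O_0}$ be normalized and invertible along some $B$-orbit $O$. Raise $O$ step by step to the open $B$-orbit of $GO$. Then $h$ is invertible along every orbit of this chain, so the assumption and condition (ii) show that $h|_O$ is normalized.

Now let $D\subset Z_O$ have codimension one, with image $O'$, and let $f\in E_{O,D}$ be normalized. We must show that $f|_D$ is normalized. We use descending induction on $\dim O'$, with the three cases of Theorem \ref{bound.thm}.

In case (a), there is a normalized $h\in E_{O_0}$ which is invertible along $O'$ and has the same weight as $f$. By the observation, $f=h|_O$, and $f|_D=h|_{O'}$ is normalized. In case (b), $\alpha$ raises $O'$ to $O$, and we apply (ii). In case (c), the divisor $P_\alpha\times^BD$ dominates the divisor $D_1$. So $f^\alpha$ is invertible along $D_1$, with $f^\alpha|_{D_1}=(f|_D)^\alpha$. This unit is normalized, by (i) and the induction hypothesis. Hence so is $f|_D$.
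\end{proof}

\subsection{Spaces of symmetric type}

\begin{dfn}
A homogeneous space $G/H'$ is {\em of symmetric type} if $H'$ contains a subgroup $H=(L^\theta)^\circ R_u(Q)$, where $Q$ is a parabolic subgroup with Levi factor $L$, and $\theta$ is an automorphism of $L$ with $\theta^2=1$.
\end{dfn}

For $Q=G$ we get the symmetric spaces, among them the reductive groups with their two-sided action. For $L$ a torus and $\theta$ the inversion, we get the horospherical spaces. The horosymmetric spaces of \cite{De} are also of symmetric type.

After conjugation we may put $(Q,L,\theta)$ in {\em standard position} \cite[Section 26]{Ti}. This means that $Q$ contains the opposite Borel subgroup, that $T$ is a $\theta$-stable maximal torus of $L$, and that for each positive root $\beta$ of $L$, either $\theta(\beta)$ is negative or $\theta$ fixes $U_\beta$ pointwise. The origin $x_0$ then lies in the open $B$-orbit.

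We also need a suitable choice of the $\dot s_\alpha$. Let $T_{\rm tor}$ be the torsion subgroup of $T$, and let $\widetilde W\subset N_G(T)$ be generated by $T_{\rm tor}$ and the Tits group of a pinning. Then $\widetilde W\cap T=T_{\rm tor}$. So $\widetilde W\cap L$ splits the extension $N_L(T)/T_{\rm tor}$ of the Weyl group of $L$ by the $\Q$-vector space $T/T_{\rm tor}$. All such splittings are $T$-conjugate, and they form an affine space over $\Q$, on which $\theta$ has a fixed point. After conjugating the pinning by $T$, we may thus assume that {\em $\widetilde W\cap L$ is $\theta$-stable}. We take $\dot s_\alpha\in\widetilde W\cap G_\alpha$.

\begin{prop}\label{special.prop}
With these choices, $G/H'$ has coherent base points, with $x_0$ as the base point of the open orbit.
\end{prop}

\begin{proof}
Suppose first that $H'=H$, so that $G/H=G\times^QLx_0$. For $y=lx_0$ with $l\in L$, set $\tau(y)=l\theta(l)^{-1}$ and $\theta_y=\mathrm{Int}(\tau(y))\circ\theta$. The stabilizer of $y$ in $L$ is $(L^{\theta_y})^\circ$. By Springer's theorem (\cite{Sp}, \cite{RS}), each orbit in $Lx_0$ of a Borel subgroup of $L$ containing $T$ meets $\tau^{-1}(N_L(T))$ in exactly one $T$-orbit. Call a point {\em special} if it has the form $x=\dot wy$, with $\dot w\in\widetilde W$ and $\tau(y)\in\widetilde W$. The origin is special.

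\smallskip

{\em Each $B$-orbit contains a special point, unique up to $T_{\rm tor}$.} By the Bruhat decomposition of $G/Q$, it is enough to check this for the $T$-orbit of a point $y$ with $\tau(y)\in N_L(T)$. Write $\tau(y)=b\dot v$, with $b\in T$ and $\dot v\in\widetilde W\cap L$. The identity $\tau(y)\theta(\tau(y))=1$ shows that $b\,\theta_y(b)\in\widetilde W\cap T=T_{\rm tor}$. For $a\in T$ we have $\tau(ay)=a\,\theta_y(a)^{-1}\tau(y)$. So $ay$ is special if $a^2=b^{-1}$. If $y$ and $ay$ are both special, then $a\,\theta_y(a)^{-1}$ is torsion. Hence $a\in T_{\rm tor}\cdot(T^{\theta_y})^\circ$, and the second factor fixes $y$.

\smallskip

{\em The special points are coherent.} Let $x=\dot wy\in O$ be special, and let $\alpha$ raise $O$ to $O_1$. Put $P=P_\alpha$ and $\beta=w^{-1}\alpha$. Let $0$ be the origin of $P/B\simeq\P^1$, and $\infty$ the other $T$-fixed point. As $\alpha$ raises $O$, the group $P_x^\circ$ fixes $0$. This excludes the case $\theta_y(\beta)=-\beta$, and the case where $\theta_y$ fixes $U_{\pm\beta}$ pointwise. Two possibilities remain.

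In the first, $\beta$ is not a root of $L$, or $\theta_y(\beta)\neq\pm\beta$. Then the Lie algebra of $P_x$ contains an element acting on $\P^1$ as a root vector $e_{\pm\alpha}$. Indeed, in the former case one of $U_{\pm\alpha}$ fixes $x$. In the latter, take $\mathrm{Ad}(\dot w)(e_{\pm\beta}+\theta_ye_{\pm\beta})$, with the sign for which $\pm w\theta_y(\beta)$ is positive. Since $0$ is fixed, this root vector is $e_\alpha$. So $PO=O\cup O_1$, and the special point $\dot s_\alpha x$ lies in $O_1$. Now (i) holds because $f^\alpha(\dot s_\alpha x)=f(x)$. A unit on $O_1$ that is invertible along $O$ is a unit on $PO$, hence $G_\alpha$-invariant. This gives (ii).

In the second, $\theta_y(\beta)=\beta$ and $\theta_y(e_{\pm\beta})=-e_{\pm\beta}$. Then the coroot $\alpha^\vee$ fixes $x$. The involution $\theta_y$ inverts the one-dimensional torus of $G_\beta=\dot w^{-1}G_\alpha\dot w$ through $\dot s_\beta=\dot w^{-1}\dot s_\alpha\dot w$. Let $c$ be a square root of $\dot s_\beta$ in this torus. Then $\tau(cy)=\dot s_\beta\tau(y)$, so $x_1=\dot wcy\in G_\alpha x$ is special. It corresponds to a point of $\P^1\setminus\{0,\infty\}$, and therefore lies in $O_1$. The weight of any $f\in E_O$ vanishes on $\alpha^\vee$. So $\tilde f$ extends to a $P$-eigenfunction on $P\times^BO$. Hence $f^\alpha$ is a $G_\alpha$-invariant unit on $PO$ with $f^\alpha|_O=f$, which gives (i). A unit on $O_1$ that is invertible along $O$, with restriction $f$, has the same weight and restriction as $f^\alpha$. So it equals $f^\alpha$, which gives (ii).

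\smallskip

Now let $H'\supset H$ be connected, and let $\pi:G/H\to G/H'$ be the projection. The preimage of a $B$-orbit $O'$ is irreducible; let $O$ be its dense orbit, and set $x_{O'}=\pi(x_O)$. If $\alpha$ raises $O'$ to $O_1'$, then it raises $O$ to the dense orbit over $O_1'$. Pullback by $\pi$ commutes with restriction and with $f\mapsto f^\alpha$. So these base points are coherent.

Finally, for arbitrary $H'$, the finite group $H'/H'^\circ$ acts on $G/H'^\circ$ by $G$-automorphisms. It multiplies the units on the open orbit by roots of unity. Hence it preserves the normalized units on the open orbit, and then on all orbits. So the coherent choice descends to $G/H'$.
\end{proof}

\begin{thm}\label{split.thm}
Let $X$ be a normal spherical variety whose open $G$-orbit is of symmetric type. For every locally closed $B$-stable subscheme $Y\subset X$, we have
$$
M^c(Y)\simeq\bigoplus_{n,j}H_{n,j}(Y)\otimes\Q(j)[n].
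$$
\end{thm}

\begin{proof}
By Theorem \ref{main.thm}, it suffices to verify the hypotheses of Proposition \ref{coherent.prop}. Put $(Q,L,\theta)$ in standard position and choose $\widetilde W$ as above.

We use the Cartan decomposition of symmetric spaces (\cite{Vu}, \cite[Sections 24 and 26]{Ti}). After extracting a root of the variable $s$, every $\k((s))$-point of $L/(L^\theta)^\circ$ lies in $L(\k[[s]])\,\nu(s)x_0$, for some cocharacter $\nu$ of $T$ that is dominant for $L$ and satisfies $\theta(\nu)=-\nu$. Since $G/Q$ is complete, the same holds for $G/H$, with $G(\k[[s]])$ in place of $L(\k[[s]])$. It then holds for $G/H'$ too. Consequently, every $G$-orbit of $X$ contains a point
$$
z=\lim_{s\to0}\nu(s)x_0 .
$$

Let $L_\nu$ be the centralizer of $\nu$ in $L$, and let $Q_\nu\subset Q$ be the parabolic subgroup with Levi factor $L_\nu$ that contains the opposite Borel subgroup. The Lie algebra of $G_z$ contains the limit of $\mathrm{Ad}(\nu(s))\mathrm{Lie}(H)$. If $\beta$ is a root of $L$ with $\langle\beta,\nu\rangle<0$, then the line through $\mathrm{Ad}(\nu(s))(e_\beta+\theta e_\beta)$ tends to the line through $e_\beta$. It follows that
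$$
G_z\supset(L_\nu^\theta)^\circ R_u(Q_\nu).
$$
The triple $(Q_\nu,L_\nu,\theta)$ is in standard position, and $\widetilde W\cap L_\nu$ is $\theta$-stable. By Proposition \ref{special.prop}, the orbit $Gz$ has coherent base points for the same $\dot s_\alpha$, with $z$ as the base point of its open $B$-orbit.

Let $h$ be a unit on $O_0$ which is invertible at $z$. Then $h(\nu(s)x_0)=s^mh(x_0)$ for some $m$, and this has a finite non-zero limit. So $m=0$ and $h(z)=h(x_0)$. This is the remaining hypothesis of Proposition \ref{coherent.prop}.
\end{proof}

\begin{cor}
Let $Y$ be as in Theorem \ref{split.thm}. The mixed Hodge structure on $H^{BM}_*(Y(\C),\Q)$ is a direct sum of Tate structures. For every field $\k'$ containing $\k$,
$$
A_j(Y_{\k'},m)\simeq\bigoplus_{n,\;d\geq0}H_{n,j+d}(Y)\otimes H^{n-2j-m}(\k',\Q(d)).
$$
\end{cor}

\begin{proof}
Apply the Hodge realization, or base change to $\k'$, to Theorem \ref{split.thm}.
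\end{proof}

\begin{cor}\label{hodge.cor}
Let $Y$ be as in Theorem \ref{split.thm}, and assume that it is complete. Then motivic cohomology surjects onto the operational Chow ring $A^*(Y)$, and there is a ring isomorphism
$$
A^*(Y)\simeq\bigoplus_j H^{2j}(Y(\C),\Q)\cap F^j .
$$
\end{cor}

\begin{proof}
Let $\mathcal R^j=\Hom(M(Y),\Q(j)[2j])$. The ring $\mathcal R^*$ acts on the Chow groups of $Y$-schemes \cite{FV}, so it maps to $A^*(Y)$. It also maps to the ring of Hodge classes. By Kronecker duality \cite{FMSS}, $A^j(Y)$ is dual to $A_j(Y)=H_{2j,j}(Y)$. By Theorem \ref{split.thm}, so is the space of Hodge classes of degree $2j$. Under these identifications both maps are given by evaluation on $j$-cycles, and Theorem \ref{split.thm} shows that this evaluation is surjective. So the two rings are quotients of $\mathcal R^*$ by the same ideal.
\end{proof}

\section{Further remarks}

\noindent (1) {\em The operator $\kappa$ cannot be omitted from Theorem \ref{main.thm}.} Let $G=\G^2$ act on $\P^1\times\P^1$, with coordinates $(x,y)$. Glue $(0,y)$ to $(\infty,qy)$, where $q\in\k^\times$ is not a root of unity, and let $Y$ be the open subset where $y\neq0,\infty$. It has two orbits, the open one and a curve $O'$. Here $\partial=0$ and $\kappa(x\wedge y)=\pm[O']\otimes q$. So $M^c(Y)$ does not split, and normality is needed in Theorem \ref{split.thm}.

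\smallskip

\noindent (2) {\em Splitting for the remaining normal spherical varieties.} We expect that $\kappa$ vanishes for them too. By Proposition \ref{coherent.prop}, it would suffice to construct coherent base points on every spherical homogeneous space, compatibly with passage to the boundary. What is missing is a substitute for Springer's parametrization of the orbits.

\end{document}
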